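\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Li}{\mathrm{Li}}
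\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dlog}{d\log}
\renewcommand{\Box}{\mathrm{Box}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Open/closed correspondence for all toric Calabi-Yau 4-orbifolds]{Flux Vacua and the Open/Closed Correspondence for All Toric Calabi-Yau 4-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open/closed correspondence of Mayr and Lerche-Mayr, proved in the toric setting by Liu and Yu, attaches to an Aganagic-Vafa brane a Calabi-Yau 4-orbifold of a very special shape. We prove a correspondence that starts from the closed side and applies to every semi-projective toric Calabi-Yau 4-orbifold. At each flux vacuum, that is, each critical point in the moduli of the compact divisors and compact age-one sectors, the genus-zero Gromov-Witten superpotential is a finite combination of analytically continued disk potentials. These belong to $\bC^3$ and to the toric Calabi-Yau 3-orbifolds given by the facets of the polytope, and the brane positions are cut out by an algebraic cycle on the mirror surface. Conversely, a superpotential that depends on one of these moduli has no such expression off the vacuum locus. This determines the exact range of Mayr's duality in toric geometry. As an application, we prove an algebraicity theorem for infinite products formed from the Klemm-Pandharipande invariants of local toric Fano 3-folds.
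\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

The \emph{open/closed correspondence} of Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} identifies the disk amplitudes of a Calabi-Yau 3-fold with genus-zero amplitudes of a Calabi-Yau 4-fold. For Aganagic-Vafa branes \cite{AV00} in toric Calabi-Yau 3-orbifolds it is a theorem of Liu and Yu \cite{LY21, LY22}, and Yu \cite{Yu25} has matched the periods and mixed Hodge structures of the two mirrors. Further cases are due to Bousseau-Brini-van Garrel \cite{BBvG24} and Aleshkin-Liu \cite{AL23}.

The toric 4-orbifolds that occur in \cite{LY21, LY22, Yu25} form a small class. Their polytope is the convex hull of a polygon and a segment lying in adjacent lattice planes, so they never contain a compact divisor. This leaves open which Calabi-Yau 4-folds have a description by open strings, and what geometric mechanism produces the branes.

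We answer both questions for all semi-projective toric Calabi-Yau 4-orbifolds. The mechanism is the Lefschetz $(1,1)$ theorem on the mirror surface. If there are no compact divisors or compact age-one sectors, it gives an open description of the whole small $J$-function. Otherwise it gives an open description of every superpotential once the corresponding moduli are set at a critical point, and we prove that this restriction cannot be removed.

\subsection{The correspondence at flux vacua}
Let $\cX$ be the toric Calabi-Yau 4-orbifold defined by a regular triangulation of a 3-dimensional lattice polytope $\Delta$. A \emph{flux} is a rational $K$-theory class $E$ on $\cX$ with compact support. Its \emph{superpotential} $W_E$ is its quantum cohomology central charge \cite{Iritani09}. For instance, if $\cX$ is smooth and $E$ is supported on surfaces with total class $\gamma$, then
$$
    W_E(\tau) = \sum_{\beta \neq 0} \langle \gamma \rangle^{\cX}_{0,1,\beta}\, e^{\tau \cdot \beta} + (\text{a quadratic polynomial in } \tau).
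$$
Under the mirror map, $W_E$ becomes a multivalued function of the coefficients $a = (a_i)$ of the \emph{mirror surface}
$$
    S_a = \Big\{ x \in (\bC^*)^3 : \sum_{b_i \in \Delta \cap \bZ^3} a_i x^{b_i} = 0 \Big\}.
$$
The interior lattice points of $\Delta$ correspond to the compact divisors and compact age-one sectors of $\cX$. Their moduli are called \emph{normalizable}. Following the usage in physics \cite{GVW00}, we say that $a$ is a \emph{flux vacuum} of $E$ if $W_E$ is critical at $a$ in the normalizable directions.

Each facet $F$ of $\Delta$ defines a toric Calabi-Yau 3-orbifold $\cX_F$. Its mirror curve $C_F$ lies in the boundary of a smooth compactification $\Sbar_a$ of $S_a$. By open mirror symmetry \cite{FLT22, FLYZ26}, the Abel-Jacobi integrals
$$
    \cW_F(\gamma) = \int_\gamma \log Y \, \dlog X
$$
along paths $\gamma$ in $C_F$ are, up to products of logarithms, differences of values of the analytically continued disk potential of $\cX_F$. The disk potential of $\bC^3$ is the dilogarithm $\Li_2$.

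\begin{theorem}[See Theorem \ref{thm:Main} and Corollary \ref{cor:Family}]\label{thm:IntroMain}
Let $\cX$ be any semi-projective toric Calabi-Yau 4-orbifold, $E$ a flux, and $a$ a flux vacuum of $E$. Let $k \subset \bC$ be the algebraic closure of $\bQ(a)$. Then $E$ determines the class of a $\bQ$-divisor $Z$ on $\Sbar_a$ defined over $k$, and
\begin{equation}\label{eqn:IntroMain}
    W_E(a) = \sum_{F} \pm \cW_F(\gamma_F) + \sum_{n} r_n \Li_2(z_n),
\end{equation}
where $\gamma_F$ is a rational 1-chain on $C_F$ with boundary $Z \cap C_F$, and the second sum is finite with $r_n \in \bQ$ and $z_n \in k$.

Each component of the vacuum locus is a branch of an algebraic variety defined over $\Qbar$. Along it, away from a proper subvariety, \eqref{eqn:IntroMain} is an identity of functions in which the brane positions $Z \cap C_F$ and the arguments $z_n$ are algebraic.
\end{theorem}

The proof follows Figure \ref{fig:Web}. We write $W_E$ as a period over a rational relative cycle with boundary on $S_a$. The vacuum equations say that this boundary is a Hodge class. It is therefore homologous to an algebraic curve whose punctures are joined by tubes running along the curves $C_F$. The tubes contribute the disk potentials of the $\cX_F$, and the algebraic curve contributes the dilogarithms.

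\begin{figure}[h]
$$
\xymatrix@C=6pc@R=3pc{
    \text{disk potentials of $\cX_F$, $\bC^3$} \ar@{<->}[r]^-{\text{Thm \ref{thm:OpenMirror}}} & \displaystyle \int_{\gamma} \log Y \, \dlog X \\
    \text{superpotential $W_E$ of $\cX$} \ar@{<->}[r]_-{\text{Thms \ref{thm:Mirror}, \ref{thm:Period}}} \ar[u]^{\text{Thm \ref{thm:IntroMain}}} & \displaystyle \int_{\Xi_E} \Omega \ar[u]_{\text{Lefschetz $(1,1)$}}
}
$$
\caption{The correspondence at a flux vacuum.}
\label{fig:Web}
\end{figure}

\subsection{The range of the off-shell correspondence}
The duality of \cite{Mayr01, LY22} is \emph{off-shell}: it holds for all values of the moduli. We say that a function is of \emph{open type} if it is a linear combination of integrals $\int \log g \, \dlog h$ between algebraic sections of algebraic families of curves (Definition \ref{def:OpenType}). This includes the disk potential of any toric Calabi-Yau 3-orbifold after any algebraic substitution of its B-model moduli.

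\begin{theorem}[See Theorem \ref{thm:Converse}]\label{thm:IntroConverse}
The superpotential $W_E$ is of open type if and only if it does not depend on the normalizable moduli. All components of the small $J$-function of $\cX$ are of open type if and only if $\Delta$ has no interior lattice point.
\end{theorem}

Thus the off-shell duality holds well beyond the 4-orbifolds of \cite{LY22}. For $[\bC^4/\bZ_3^3]$, for example, the branes are placed by the 27 lines on a cubic surface. See Section \ref{sect:Examples}.

\subsection{Algebraicity for local Fano 3-folds}
Flux vacua are plentiful when there are compact divisors. For smooth $\cX$, every nondegenerate primitive flux has vacua near the large radius limit, and with one compact divisor the vacua are dense (Proposition \ref{prop:Existence}). At these points our correspondence constrains the closed invariants themselves.

Let $V$ be a smooth toric Fano 3-fold with canonical class $K$, and let $\cX$ be the total space of $K$. Fix $\gamma \in H^2(V;\bZ) \cong H^4_c(\cX;\bZ)$, and let $n_\beta$ be the genus-zero invariants of Klemm-Pandharipande \cite{KP08} with insertion $\gamma$. For $H \in \Pic V$ put
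\begin{equation}\label{eqn:Product}
    y_H(Q) = Q^{\gamma \cdot H} \prod_{\beta \neq 0} (1 - Q^\beta)^{-(H \cdot \beta)\, n_\beta}.
\end{equation}

\begin{theorem}[See Theorem \ref{thm:Fano}]\label{thm:IntroFano}
Let $Q$ be near the large radius limit. Suppose that $y_K(Q)$ is a root of unity and that $y_K$ is not constant in the direction $K$ through $Q$. Then every $y_H(Q)$ is algebraic over the field $\bQ(Q^\beta : K \cdot \beta = 0)$.
\end{theorem}

\subsection{Related work and scope}
The principle that critical loci of superpotentials are Noether-Lefschetz loci, with Abel-Jacobi invariants as critical values, is known for curves in compact Calabi-Yau 3-folds; see Clemens \cite{Clemens02} and Alim-Hecht-Jockers-Mayr-Mertens-Soroush \cite{AHJMMS11}. We apply it to the closed invariants of a local 4-fold, and the new point is the evaluation of the critical value by disk potentials in dimension 3.

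Doran-Kerr \cite{DK11} interpreted local mirror periods as regulators, and our way of cutting the period integral is that of Kerr \cite{Kerr03}. Lemma \ref{lem:Abel} is an elementary complex-valued analogue of the reduction of the Chow dilogarithm to $\Li_2$, due to Goncharov \cite{Goncharov05} and Rudenko \cite{Rudenko21}. Theorem \ref{thm:Period} is a rational form of Hosono's conjecture \cite{Hosono06}. Other forms were proved by Iritani \cite{Iritani09} and Han \cite{Han24}, and we include a proof of the one that we need.

Our results are in genus zero and are identities of analytically continued generating functions. They do not match invariants one by one, as \cite{LY22} does for its class of 4-orbifolds. We also give no closed formula for the arguments $z_n$ in general.

\subsection{Organization of the paper}
Section \ref{sect:Setup} defines the closed and open generating functions. Section \ref{sect:Periods} expresses superpotentials as periods. Theorem \ref{thm:IntroMain} is proved in Section \ref{sect:Correspondence}, and Theorem \ref{thm:IntroConverse} in Section \ref{sect:Converse}. Section \ref{sect:Fano} treats the existence of vacua and proves Theorem \ref{thm:IntroFano}.

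\section{Toric geometry and generating functions}\label{sect:Setup}
This section fixes notation and recalls the two mirror theorems that we use. We write $\ii = \sqrt{-1}$, and $\langle r \rangle$ for the fractional part of $r \in \bQ$. Chains and homology have rational coefficients.

\subsection{The toric Calabi-Yau 4-orbifold}
Let $N = \bZ^3$ and $M = \Hom(N, \bZ)$. Let $\Delta \subset N_{\bR}$ be a 3-dimensional lattice polytope with lattice points $b_1, \dots, b_R$, and put $\tb_i = (b_i, 1)$. We do not assume that the $\tb_i$ generate $N \oplus \bZ$. Fix a regular triangulation of $\Delta$ with vertices $b_1, \dots, b_{R'}$. The cones over its cells form a fan $\Sigma$, which defines a semi-projective toric Calabi-Yau 4-orbifold $\cX$. Every such orbifold arises in this way.

We identify a cone with the set of indices of its rays. A maximal cone $\sigma \in \Sigma(4)$ gives a fixed point with stabilizer $G_\sigma$, whose twisted sectors are indexed by
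$$
    \Box(\sigma) = \Big\{ v = \sum_{i \in \sigma} v_i \tb_i \in N \oplus \bZ : 0 \le v_i < 1 \Big\}.
$$
We work equivariantly for the Calabi-Yau torus $N \otimes \bC^*$, with parameter $\lambda \in N_{\bC}$. Define $\lambda^\sigma \in \bC^R$ by
$$
    \sum_i \lambda_i^\sigma \tb_i = (\lambda, 0), \qquad \lambda_i^\sigma = 0 \text{ for } i \notin \sigma.
$$
The equivariant toric divisor class $\cD_i$ restricts to $\lambda_i^\sigma$ at the fixed point $\sigma$, where we set $\cD_i = 0$ for $i > R'$. The non-equivariant group $H^2_{\CR}(\cX;\bC)$ is spanned by the classes $u_i$, where $u_i$ is the toric divisor for $i \le R'$ and the unit of the sector $\tb_i$ for $i > R'$.

\subsection{Superpotentials}
A \emph{flux} $E$ is a $\bQ$-linear combination of classes of coherent sheaves on $\cX$ that have proper support and are equivariant for the dense torus. Its restriction to the fixed point $\sigma$ is a Laurent polynomial $E_\sigma$ with rational coefficients in the line bundles $\cO(\cD_i)$, $i \in \sigma$. For $\ell \in \bC^R$ put
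$$
    \chi_\sigma(\ell) = \frac{E_\sigma\big( (e^{2\pi\ii \ell_i})_{i \in \sigma} \big)}{\prod_{i \in \sigma} (1 - e^{-2\pi\ii \ell_i})}.
$$
Let $J(\tau)$ be the equivariant small $J$-function of $\cX$ at $z = 1$, and $J_{\sigma, v}(\tau)$ its restriction to the sector $v$ of the fixed point $\sigma$. Define
\begin{equation}\label{eqn:CentralCharge}
    \Pi_E(\tau; \lambda) = \sum_{\sigma \in \Sigma(4)} \frac{1}{|G_\sigma|} \sum_{v \in \Box(\sigma)} \frac{\chi_\sigma(\lambda^\sigma - v) \, J_{\sigma, v}(\tau)}{\prod_{i \in \sigma} \Gamma(1 + \lambda_i^\sigma - v_i)}.
\end{equation}
This is the localization formula for an integral over the inertia stack. The integrand is the product of the Chern character of $E$, the Todd class, the inverse Gamma class and $J$. Since $E$ has proper support, it has a non-equivariant limit.

\begin{definition}
The \emph{superpotential} of $E$ is $W_E(\tau) = (2\pi\ii)^2 \, \Pi_E(\tau; 0)$.
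\end{definition}

Up to normalization and the involution $E \mapsto E^\vee$, this is the central charge of \cite{Iritani09}. The Chern characters of fluxes span the compactly supported cohomology of the inertia stack \cite{BH15}. Hence the $W_E$ have the same complex span as the components of the non-equivariant $J$-function. If $\cX$ is smooth and $E$ is supported in dimension 2 with $\ch_2(E) = \gamma \in H^4_c(\cX;\bQ)$, then
\begin{equation}\label{eqn:Primary}
    W_E(\tau) \equiv \frac{1}{2} \int_{\cX} \gamma \tau^2 + 2\pi\ii \int_{\cX} \ch_3(E) \tau + \sum_{\beta \neq 0} \langle \gamma \rangle^{\cX}_{0,1,\beta} \, e^{\tau \cdot \beta} \mod (2\pi\ii)^2 \bQ.
\end{equation}

For $d \in \bQ^R$ let $\sigma(d) = \{i : d_i \notin \bZ\}$ and $v(d) = \sum_i \langle -d_i \rangle \tb_i$. For $c \in N$ let
$$
    \bK_c = \Big\{ d \in \bQ^R : \sum_i d_i \tb_i = (c, 0), \ \sigma(d) \text{ is a cone of } \Sigma \Big\}.
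$$

\begin{theorem}[\cite{CCK15, CCIT15}]\label{thm:Mirror}
We have
$$
    J(\tau(a)) = \sum_{d \in \bK_0} \ \prod_{i=1}^R a_i^{\cD_i + d_i} \frac{\Gamma(1 + \cD_i - \langle -d_i \rangle)}{\Gamma(1 + \cD_i + d_i)} \ \mathbf{1}_{v(d)},
$$
where the \emph{mirror map} $\tau(a)$ is the part of the right-hand side of Chen-Ruan degree 2.
\end{theorem}

From now on we regard $\Pi_E$ and $W_E$ as functions of $a$. Let
$$
    L_\sigma(\lambda) = \Big\{ \ell \in \bC^R : \sum_i \ell_i \tb_i = (\lambda, 0), \ \ell_j \in \bZ_{\ge 0} \text{ for } j \notin \sigma \Big\}.
$$
Substituting Theorem \ref{thm:Mirror} in \eqref{eqn:CentralCharge}, with $\ell = \lambda^\sigma + d$, gives
\begin{equation}\label{eqn:Series}
    \Pi_E(a; \lambda) = \sum_{\sigma \in \Sigma(4)} \frac{1}{|G_\sigma|} \sum_{\ell \in L_\sigma(\lambda)} \chi_\sigma(\ell) \prod_{i=1}^R \frac{a_i^{\ell_i}}{\Gamma(1 + \ell_i)}.
\end{equation}

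\subsection{The mirror surface and flux vacua}\label{sect:MirrorSurface}
Let $\bT = \Hom(N, \bC^*)$, with coordinates $x_1, x_2, x_3$, and put
$$
    f_a = \sum_{i=1}^R a_i x^{b_i}, \qquad S_a = \{f_a = 0\} \subset \bT, \qquad \Omega = \dlog x_1 \wedge \dlog x_2 \wedge \dlog x_3.
$$
Let $\cM \subset \bC^R$ be the Zariski open set where $f_a$ is \emph{nondegenerate}. This means that for each face of $\Delta$, including $\Delta$, the part of $f_a$ supported on that face has no singular zero in $\bT$. The pairs $(\bT, S_a)$ form a topologically locally trivial family over $\cM$.

For $\sigma \in \Sigma(4)$ and $j \notin \sigma$, write $\tb_j = \sum_{i \in \sigma} c_{ij} \tb_i$ and put $q_j^\sigma = a_j \prod_{i \in \sigma} a_i^{-c_{ij}}$. For small $\delta > 0$, the \emph{large radius region} is
$$
    \cU = \{ \log a \in \bC^R : |q_j^\sigma| < \delta \text{ for all } \sigma \text{ and all } j \notin \sigma \}.
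$$
It is convex, and it is nonempty because the triangulation is regular. It maps into $\cM$, because one monomial of the principal $A$-determinant dominates there \cite[Chapter 10]{GKZ94}. Theorem \ref{thm:Period} below shows that $W_E$ converges on $\cU$ and continues analytically along every path in $\cM$. We keep the notation $W_E$ for any branch.

\begin{definition}\label{def:Vacuum}
A point $a \in \cM$ is a \emph{flux vacuum} of a branch of $W_E$ if $\partial W_E / \partial a_j = 0$ at $a$ for every interior lattice point $b_j$ of $\Delta$.
\end{definition}

On $\cU$, this is a condition on the Gromov-Witten potential in flat coordinates.

\begin{lemma}\label{lem:Normalizable}
A point of $\cU$ is a flux vacuum if and only if the derivative of $W_E(\tau)$ in the direction $u_j$ vanishes for every interior $b_j$.
\end{lemma}

\begin{proof}
The non-equivariant mirror map has the form $\sum_{i \le R'} u_i \log a_i + \sum_{i} A_i(a) u_i$. Let $b_i$ lie on a facet $F$, and let $d$ contribute to $A_i$. If $i \le R'$, then $d_j \in \bZ_{\ge 0}$ for $j \neq i$. If $i > R'$, then $v(d) = \tb_i$ and no $d_j$ is a negative integer. In both cases $d_j \ge 0$ whenever $b_j \notin F$. Applying the linear form that defines the cone over $F$ to $\sum d_j \tb_j = 0$, we get $d_j = 0$ for $b_j \notin F$.

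So for interior $b_j$, the vector $\partial \tau / \partial a_j$ lies in the span of the classes $u_i$ with $b_i$ interior. These vectors are independent. Indeed, the mirror map is locally invertible modulo rescalings of $f_a$ and $x$, and a nonzero infinitesimal rescaling moves some coefficient on the boundary of $\Delta$. Hence they form a basis of that span.
\end{proof}

\subsection{The facet 3-orbifolds and their disk functions}\label{sect:Disk}
For a primitive $\nu \in M$, let $\bT_\nu = \Hom(N \cap \nu^\perp, \bC^*)$. The part of $f_a$ supported on the face where $\nu$ is minimal becomes, after division by a monomial, a function $f_\nu$ on $\bT_\nu$. If that face is a facet $F$, the triangulation of $F$ defines a semi-projective toric Calabi-Yau 3-orbifold $\cX_F$, and $C_F = \{f_\nu = 0\}$ is its mirror curve.

An outer Aganagic-Vafa brane in $\cX_F$, with an integral framing and a character of its generic stabilizer, determines a puncture $p_0$ of $C_F$. It also determines rescaled monomial coordinates $(X, Y)$ on $\bT_\nu$ such that $X$ is a local coordinate at $p_0$ and $Y(p_0) \in \bC^*$.

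\begin{theorem}[{\cite[Theorem 1.1]{FLT22}, \cite[Theorem 1.1]{FLYZ26}}]\label{thm:OpenMirror}
Under the open-closed mirror map, the generating function of the disk invariants of this brane is, up to sign, the expansion at $p_0$ of
$$
    p \longmapsto \int_{p_0}^p \log \frac{Y}{Y(p_0)} \, \dlog X.
$$
\end{theorem}

Let $k \subset \bC$ be an algebraically closed field. Allowing all branches, define
$$
    \sL_k = \operatorname{span}_{\bQ} \{ \log \alpha \cdot \log \alpha' : \alpha, \alpha' \in k^* \}, \qquad \sD_k = \operatorname{span}_{\bQ} \{ \Li_2(z) : z \in k \}.
$$
Note that $2\pi\ii$ is a logarithm of $1$. The identity $\Li_2(-\alpha) + \Li_2(-1/\alpha) + \Li_2(1) = -\frac{1}{2} \log^2 \alpha$ and polarization give $\sL_k \subset \sD_k$. If $k$ is countable, so is $\sD_k$.

Suppose that $k$ contains the $a_i$. A \emph{$k$-chain} on a curve over $k$ is a rational combination of paths whose endpoints are $k$-points. For a $k$-chain $\gamma$ on $C_F$, put
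$$
    \cW_F(\gamma) = \int_\gamma \log Y \, \dlog X \ \in \ \bC / \sL_k.
$$
This does not depend on the branch of $\log Y$ or on rescalings of $X, Y$ by $k^*$. A change of monomial coordinates multiplies it by the determinant $\pm 1$. By Theorem \ref{thm:OpenMirror}, the value on a path is the difference of the continued disk potential at its two ends, up to sign and modulo $\sL_k$.

\section{Superpotentials as relative periods}\label{sect:Periods}
To apply the Lefschetz $(1,1)$ theorem, we need to know that $W_E$ is a period over a cycle with \emph{rational} coefficients.

\subsection{The statement}

\begin{theorem}\label{thm:Period}
For every flux $E$, the function $W_E$ is holomorphic on $\cU$, and there is a flat section $\Xi_E$ of $H_3(\bT, S_a; \bQ)$ over $\cU$ such that
$$
    W_E(a) = \frac{1}{2\pi\ii} \int_{\Xi_E} \Omega.
$$
\end{theorem}

We will use the following variation formula. Let $\Xi$ be a continuous family of compact 3-chains with boundary on the smooth locus of hypersurfaces $\{f_t = 0\}$, and let $\omega$ be a holomorphic 3-form. With a suitable sign convention for the Poincar\'e residue,
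\begin{equation}\label{eqn:Variation}
    \frac{\partial}{\partial t} \int_\Xi \omega = \int_{\partial \Xi} \Res \frac{(\partial_t f_t) \, \omega}{f_t}.
\end{equation}

\subsection{Contours at the fixed points}
The following contours are of Pochhammer type; compare \cite{Beukers10, MH19}.

\begin{lemma}\label{lem:Contour}
Let $\delta$ be small and $\sigma \in \Sigma(4)$. There is a compact 3-chain $\Xi_\sigma$ in the universal cover of $\bT$, with boundary over $S_a$, that depends continuously on $\log a \in \cU$ and satisfies
$$
    \frac{1}{|G_\sigma|} \sum_{\ell \in L_\sigma(\lambda)} \prod_{i=1}^R \frac{a_i^{\ell_i}}{\Gamma(1 + \ell_i)} = \frac{1}{(2\pi\ii)^3} \int_{\Xi_\sigma} x^{-\lambda} \Omega \qquad \text{for all } \lambda \in N_{\bC}.
$$
The series converges absolutely, locally uniformly in $\log a$ and $\lambda$.
\end{lemma}

\begin{proof}
Say $\sigma = \{1,2,3,4\}$. Put $y_i = a_i x^{b_i} / (a_4 x^{b_4})$ and $\xi_i = \log y_i$ for $i = 1, 2, 3$. The $\xi_i$ are affine coordinates on the universal cover, and
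$$
    d\xi = d\xi_1 \wedge d\xi_2 \wedge d\xi_3 = \pm |G_\sigma| \, \Omega, \qquad x^{-\lambda} = a^{\lambda^\sigma} \prod_{i=1}^3 y_i^{-\lambda_i^\sigma}.
$$
The surface $S_a$ is the case $\kappa = 1$ of
\begin{equation}\label{eqn:Local}
    \kappa + y_1 + y_2 + y_3 + \sum_{j \notin \sigma} q_j^\sigma \, y_1^{c_{1j}} y_2^{c_{2j}} y_3^{c_{3j}} = 0.
\end{equation}

First take $q = 0$ and $\kappa = 1$. For $0 < \rho < \frac{1}{2}$, let $h$ be the polygonal path with successive vertices
$$
    \log 2 - \pi\ii, \quad \log \rho - \pi\ii, \quad \log \rho + \pi\ii, \quad \log 2 + \pi\ii.
$$
On the boundary of $h^3$, the function $s = -(y_1 + y_2 + y_3)$ has positive real part. Attach to $h^3$ the collar swept out from its boundary by $\xi_i \mapsto \xi_i - u \log s$, $0 \le u \le 1$. We obtain a chain $\Xi_\sigma$ with boundary in $\{s = 1\}$, whose relative class is independent of $\rho$.

Let $\operatorname{Re} \ell_i < 0$ for $i = 1,2,3$, and let $\rho \to 0$. The parts of $\Xi_\sigma$ that involve a vertical segment of $h$ contribute zero in the limit. What remains is eight signed copies of the simplex $\{-y_i > 0, \ s \le 1\}$. The Dirichlet integral and the reflection formula give
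$$
    \int_{\Xi_\sigma} \prod_{i=1}^3 y_i^{-\ell_i} \, d\xi = \frac{\prod_{i=1}^3 (e^{-\pi\ii \ell_i} - e^{\pi\ii \ell_i}) \Gamma(-\ell_i)}{\Gamma(1 + m)} = \frac{(2\pi\ii)^3}{\Gamma(1 + m) \prod_{i=1}^3 \Gamma(1 + \ell_i)},
$$
where $m = -\ell_1 - \ell_2 - \ell_3$. Both sides are entire, so this holds for all $\ell_i$. Rescaling $y$ shows that for general $\kappa$ the integral is multiplied by $\kappa^m$.

Since $\partial \Xi_\sigma$ is compact, $\Xi_\sigma$ deforms with \eqref{eqn:Local} for $(\kappa, q)$ near $(1, 0)$, and its integrals are holomorphic there. By \eqref{eqn:Variation}, differentiating in $q_j^\sigma$ is the same as multiplying the integrand by $y_1^{c_{1j}} y_2^{c_{2j}} y_3^{c_{3j}}$ and differentiating in $\kappa$. For $\ell \in L_\sigma(\lambda)$ put $n = \sum_{j \notin \sigma} \ell_j$, so that $m = \ell_4 + n$. The Taylor coefficient of $\prod_j (q_j^\sigma)^{\ell_j}$ in $\int_{\Xi_\sigma} \prod_i y_i^{-\lambda_i^\sigma} d\xi$ is then
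$$
    \frac{(2\pi\ii)^3}{\prod_{i \neq 4} \Gamma(1 + \ell_i)} \cdot \frac{\partial^n}{\partial \kappa^n} \frac{\kappa^{\ell_4 + n}}{\Gamma(1 + \ell_4 + n)} \bigg|_{\kappa = 1} = \frac{(2\pi\ii)^3}{\prod_{i=1}^R \Gamma(1 + \ell_i)}.
$$
Since $a^\ell = a^{\lambda^\sigma} \prod_j (q_j^\sigma)^{\ell_j}$, the lemma follows for the appropriate orientation of $\Xi_\sigma$.
\end{proof}

\subsection{Cancellation of poles}
Fix a primitive $\mu \in N$ such that $\mu_i^\sigma \neq 0$ for all $\sigma \in \Sigma(4)$ and $i \in \sigma$.

\begin{lemma}\label{lem:Regular}
For every $c \in N$, the function $s \mapsto \Pi_E(a; c + s\mu)$ defined by \eqref{eqn:Series} is holomorphic at $s = 0$.
\end{lemma}

\begin{proof}
The elements of $L_\sigma(c + s\mu)$ are the vectors $d + s\mu^\sigma$ with $d \in \bK_c$ and $d_j \in \bZ_{\ge 0}$ for $j \notin \sigma$. We may also allow negative integers $d_j$, since then $1/\Gamma(1 + d_j) = 0$. The terms with a given $d$ add up to
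$$
    T_d(s) = \sum_{\sigma \supseteq \sigma(d)} \frac{\chi_\sigma(d + s\mu^\sigma)}{|G_\sigma|} \prod_{i=1}^R \frac{a_i^{d_i + s\mu_i^\sigma}}{\Gamma(1 + d_i + s\mu_i^\sigma)}.
$$
The denominators that vanish at $s = 0$ are those with $i \in \sigma \setminus \sigma(d)$, and these index the tangent weights of the inertia component $v(d)$. So $T_d(s)$ is the localization formula, at $\lambda = s\mu$, for an integral over that component. The integrand is the Chern character of $E$ times a power series in the $\cD_i$. It has proper support, so $T_d$ has no pole at $s = 0$.

Only finitely many denominators occur. Hence all $T_d$ are holomorphic on one small closed disk about $0$. Their sum converges uniformly on its boundary by Lemma \ref{lem:Contour}, and therefore on the disk.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:Period}]
Let $n = |G_\sigma|$. For $\ell \in L_\sigma(\lambda)$ and $i \in \sigma$ we have $n\ell_i \equiv n\lambda_i^\sigma$ modulo $\bZ$, and $\lambda \mapsto n \lambda_i^\sigma$ is an element of $M$. Thus
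$$
    \chi_\sigma(\ell) \prod_{i \in \sigma} (1 - e^{-2\pi\ii n \lambda_i^\sigma})
$$
is a Laurent polynomial in the $e^{2\pi\ii \ell_i}$ with rational coefficients. Multiplying $a^\ell$ by a monomial in the $e^{2\pi\ii \ell_i}$ amounts to translating $\log a$ by an element of $2\pi\ii \bZ^R$. This preserves $\cU$ and $S_a$, so Lemma \ref{lem:Contour} applies to each resulting series.

Let $(\bT', S_a')$ be the infinite cyclic cover of $(\bT, S_a)$ on which $\log x^\mu$ is single-valued. The group $H = H_3(\bT', S_a')$ is a module over $\bQ[t^{\pm 1}]$, where the deck transformation $t$ multiplies integrals of $x^{-c-s\mu}\Omega$ by $e^{2\pi\ii s}$. By the previous paragraph, there are a nonzero $p \in \bQ[t^{\pm 1}]$ and a flat section $\Xi$ of $H$ such that
\begin{equation}\label{eqn:Twisted}
    p(e^{2\pi\ii s}) \, \Pi_E(a; c + s\mu) = \frac{1}{(2\pi\ii)^3} \int_\Xi x^{-c - s\mu} \Omega \qquad \text{for all } c \in N.
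\end{equation}
Choose $(p, \Xi)$ so that the order of vanishing of $p$ at $t = 1$ is minimal, and let $\overline{\Xi}$ be the image of $\Xi$ in $H_3(\bT, S_a)$.

Suppose that $p(1) = 0$. By Lemma \ref{lem:Regular}, $\int_{\overline{\Xi}} x^{-c} \Omega = 0$ for all $c \in N$. Since $\bT$ and $S_a$ are smooth and affine, $H^*(\bT, S_a; \bC)$ is computed by the algebraic forms on $\bT$ that restrict to zero on $S_a$. Hence the forms $x^{-c}\Omega$ span $H^3(\bT, S_a; \bC)$, and $\overline{\Xi} = 0$. The exact sequence
$$
    H \xrightarrow{\ t - 1\ } H \longrightarrow H_3(\bT, S_a)
$$
shows that $\Xi$ is divisible by $t - 1$. Dividing \eqref{eqn:Twisted} by $e^{2\pi\ii s} - 1$ contradicts minimality. So $p(1) \neq 0$, and we take $\Xi_E = \overline{\Xi}/p(1)$.
\end{proof}

\section{Open/closed correspondence at flux vacua}\label{sect:Correspondence}

\subsection{The statement}\label{sect:Statement}
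Choose a smooth projective fan in $M_{\bR}$ that refines the normal fan of $\Delta$. For $a \in \cM$, let $\Sbar_a$ be the closure of $S_a$ in the corresponding toric 3-fold. By nondegeneracy, $\Sbar_a$ is smooth and $B = \Sbar_a \setminus S_a$ is a simple normal crossing divisor. The smooth locus of $B$ is
$$
    B^\circ = \bigsqcup_\nu B_\nu, \qquad B_\nu = \{f_\nu = 0\} \subset \bT_\nu,
$$
where $\nu$ runs over the rays of the fan. If the face of $\nu$ is a facet $F$, then $B_\nu = C_F$. If it is an edge, then $B_\nu$ is a union of curves $\{Y = \text{const}\}$ in suitable coordinates. If it is a vertex, then $B_\nu$ is empty.

We call a $\bQ$-divisor on $\Sbar_a$ \emph{transverse} if its support meets $B$ only at points where both are smooth, and transversally there.

\begin{theorem}\label{thm:Main}
Let $a \in \cM$ be a flux vacuum of $W_E$, and let $k$ be the algebraic closure of $\bQ(a)$ in $\bC$.
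\begin{enumerate}
    \item There is a transverse $\bQ$-divisor $Z$, defined over $k$, that is homologous to $\partial \Xi_E$ in $\Sbar_a$.
    \item For every such $Z$, there are $k$-chains $\gamma_F$ on the curves $C_F$ with $\partial \gamma_F = Z \cap C_F$ and
    $$
        W_E(a) \equiv \sum_F \pm \cW_F(\gamma_F) \mod \sD_k.
    $$
    The signs depend only on orientation conventions.
\end{enumerate}
\end{theorem}

We fix $a$ and drop it from the notation $S_a$, $\Sbar_a$.

\subsection{The algebraic cycle}

\begin{proof}[Proof of Theorem \ref{thm:Main}(1)]
Put $\omega_j = \Res (x^{b_j} \Omega / f_a)$. By Theorem \ref{thm:Period} and \eqref{eqn:Variation},
\begin{equation}\label{eqn:Gradient}
    \frac{\partial W_E}{\partial a_j} = \frac{1}{2\pi\ii} \int_{\partial \Xi_E} \omega_j, \qquad j = 1, \dots, R.
\end{equation}
The $\omega_j$ with $b_j$ interior form a basis of $H^{2,0}(\Sbar)$ \cite{Khovanskii78}. So $a$ is a flux vacuum if and only if the rational class Poincar\'e dual to $\partial \Xi_E$ has type $(1,1)$. By the Lefschetz $(1,1)$ theorem, it is then the class of a $\bQ$-divisor.

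The N\'eron-Severi groups of $\Sbar$ over $k$ and over $\bC$ agree, and they are generated by very ample classes. Bertini's theorem over $k$ therefore gives a transverse representative.
\end{proof}

\subsection{Abel sums}
We will compute with a cutoff $\eps \to 0^+$. Call a function of $\eps$
\begin{itemize}
    \item \emph{logarithmic} if it equals $r \log \eps + \log \alpha + O(\eps^{\kappa})$ with $r \in \bQ$, $\alpha \in k^*$, $\kappa > 0$;
    \item \emph{negligible} if it equals $P(\log \eps) + o(1)$ for a polynomial $P$ with $P(0) \in \sD_k$.
\end{itemize}
Both classes are $\bQ$-vector spaces. The constant $2\pi\ii$ is logarithmic, a product of two logarithmic functions is negligible, and a negligible constant lies in $\sD_k$.

\begin{lemma}\label{lem:Abel}
Let $C$ be a smooth irreducible projective curve over $k$, and let $s, g, h \in k(C)^*$ with $s$ nonconstant. For all but finitely many roots of unity $\zeta$, the preimage under $s$ of the segment from $\zeta\eps$ to $\zeta/\eps$ consists of disjoint arcs $e_1, \dots, e_n$, and
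$$
    \sum_{j=1}^n \int_{e_j} \log g \, \dlog h
$$
is negligible for any choice of branches.
\end{lemma}

\begin{proof}
Let $\mathbb{F}$ be a finite Galois extension of $k(s)$ containing $k(C)$. Let $g_j, h_j \in \mathbb{F}$ be the images of $g, h$ under the $n$ embeddings of $k(C)$ over $k(s)$. In the Milnor group $K_2(\mathbb{F})$, the sum $\sum_j \{g_j, h_j\}$ is the image of the norm of $\{g, h\}$, which lies in $K_2(k(s))$ \cite[Section 7.3]{GS06}.

The group $K_2(k(s))$ is generated by symbols $\{\alpha, u\}$ with $\alpha \in k^*$. This follows by factoring into linear terms and using skew-symmetry together with the relations
$$
    \{s - b, s - b\} = \{-1, s - b\}, \qquad \Big\{ \frac{s - b}{b' - b}, \frac{s - b'}{b - b'} \Big\} = 0 \quad (b \neq b').
$$
By the definition of $K_2(\mathbb{F})$, we obtain a relation
\begin{equation}\label{eqn:Tensor}
    \sum_j g_j \otimes h_j = \sum_l \alpha_l \otimes u_l + \sum_m \pm \, z_m \otimes (1 - z_m)
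\end{equation}
in $G \otimes G$, where $G \subset \mathbb{F}^*$ is a finitely generated subgroup and $\alpha_l \in k^*$.

Take $\zeta$ such that the ray $\zeta \bR_{>0}$ avoids the branch points of $\mathbb{F}$ and the images of the zeros and poles of elements of $G$. Choose a sheet over the ray. The elements of $G$ become nowhere vanishing functions on the ray, and $(g_j, h_j)$ becomes the restriction of $(g,h)$ to the $j$-th arc. Puiseux expansion shows that for $u \in G$, the values of $\log u$ at $\zeta \eps^{\pm 1}$ are logarithmic. In particular, changing $\log g_j$ by an element of $2\pi\ii\bQ$ changes our sum by a negligible function.

Choose a linear map $\Lambda$ from $G \otimes \bQ$ to functions on the ray such that $\Lambda(u) - \log u \in 2\pi\ii\bQ$ for $u \in G$. Apply $u \otimes u' \mapsto \Lambda(u) \, \dlog u'$ to \eqref{eqn:Tensor} and integrate. The terms $\alpha_l \otimes u_l$ give products of logarithmic functions. The form $\log z \, \dlog(1 - z)$ has primitive $\Li_2(z) + \log z \log(1 - z)$. It thus remains to show that any branch of $\Li_2(z_m(\zeta\eps^{\pm 1}))$ is negligible.

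The argument tends to a point of $\bP^1(k)$. If the limit is not $0$, $1$ or $\infty$, the function tends to an element of $\sD_k$. If the limit is $0$, we use that every branch of $\Li_2$ near $0$ differs from the principal one by an element of $2\pi\ii \bZ \log z + (2\pi\ii)^2 \bZ$. The limits $1$ and $\infty$ reduce to this case by the functional equations for $z \mapsto 1 - z$ and $z \mapsto 1/z$.
\end{proof}

\subsection{Tubes along the mirror curves}\label{sect:Tubes}
Let $Z = \sum_l m_l Z_l$ be as in Theorem \ref{thm:Main}(1). For a ray $\nu$, let $\nu_i$ be the order of $x_i$ along the corresponding toric divisor. After a change of basis of $N$ we may assume that $\nu_1 \neq 0$ for all rays. Then $x_1$ is nonconstant on each $Z_l$, and its zeros and poles there are exactly the points of $Z_l \cap B$. We multiply $x_1$ by a root of unity, which does not change $\Omega$, so that Lemma \ref{lem:Abel} holds with $\zeta = 1$ and $(s, g, h) = (x_1, x_2, x_3)$ on the normalization of each $Z_l$. Put
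$$
    Z_\eps = Z \cap \{\eps \le |x_1| \le 1/\eps\}.
$$

Near $B_\nu$ we use monomial coordinates $(w, X, Y)$, where $w$ defines the toric divisor and $(X, Y)$ are coordinates on $\bT_\nu$. The function $w$ on $\Sbar$ is a submersion along $B_\nu$. Over a large relatively compact part of $B_\nu$, choose a smooth tubular neighborhood whose fibers are disks with coordinate $w$. By transversality, we may assume that the fibers over the points of $Z \cap B_\nu$ are the branches of $Z$. For a path $\gamma$ in $B_\nu$, let $T_\eps(\gamma)$ be the union of the circles
$$
    |x_1| = \eps^{\operatorname{sgn} \nu_1}
$$
in the fibers over $\gamma$.

\begin{lemma}\label{lem:Model}
There is a $k$-chain $\gamma = \sum_\nu \gamma_\nu$ on $B^\circ$ with $\partial \gamma = Z \cap B$ such that, for small $\eps$ and suitably oriented tubes,
$$
    \Theta_\eps = Z_\eps + T_\eps(\gamma)
$$
is a cycle homologous to $\partial \Xi_E$ in $S$.
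\end{lemma}

\begin{proof}
The complement of $S \cup B^\circ$ in $\Sbar$ is finite, so $H_2(S \cup B^\circ) = H_2(\Sbar)$. The Gysin sequence reads
$$
    H_1(B^\circ) \xrightarrow{\ T_\eps\ } H_2(S) \longrightarrow H_2(\Sbar) \xrightarrow{\ \cap B\ } H_0(B^\circ).
$$
The class of $Z$ comes from $H_2(S)$, so $Z \cap B = \partial \gamma'$ for some $k$-chain $\gamma'$. Filling in the solid tube shows that the cycle $Z_\eps + T_\eps(\gamma')$ is homologous to $Z$ in $\Sbar$. By exactness, it differs from $\partial \Xi_E$ by the tube over a 1-cycle. We represent that 1-cycle by loops based at $k$-points and add it to $\gamma'$.
\end{proof}

We record the shape of the tube over one path $\gamma(t)$ in $B_\nu$. Along it, a branch of $x_1^{1/\nu_1}$ is a local equation for $B_\nu$. So the tube is parametrized by $(\theta, t)$, where
$$
    x_1^{1/\nu_1} = \rho e^{\ii\theta}, \qquad \rho = \eps^{1/|\nu_1|}, \qquad (X, Y) = \gamma(t) + O(\rho),
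$$
and the estimate also holds for first derivatives in $\theta$ and $t$. For $i = 2, 3$ we have
\begin{equation}\label{eqn:Eta}
    \log x_i \equiv \frac{\nu_i}{\nu_1} \log x_1 + \eta_i \mod 2\pi\ii\bQ,
\end{equation}
where $\eta_i$ is a rational linear combination of $\log X$ and $\log Y$. Comparing $\Omega$ with $\dlog w \wedge \dlog X \wedge \dlog Y$ gives, on $\bT_\nu$,
\begin{equation}\label{eqn:Determinant}
    d\eta_2 \wedge d\eta_3 = \pm \frac{1}{\nu_1} \, \dlog Y \wedge \dlog X.
\end{equation}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(2)]
Represent $\Xi_E$ by a chain $\Xi$ with boundary $\Theta_\eps$. The cycle $\Theta_\eps$ is transverse to the real hypersurface $\{x_1 > 0\}$, and we may assume the same for $\Xi$. Put $\omega = \dlog x_2 \wedge \dlog x_3$, and take the branch of $\log x_1$ with $0 < \arg x_1 < 2\pi$. Cutting $\Xi$ along $\{x_1 > 0\}$ and applying Stokes' theorem gives
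\begin{equation}\label{eqn:Cut}
    W_E(a) = \frac{1}{2\pi\ii} \int_{\Theta_\eps} \log x_1 \cdot \omega + \int_A \omega,
\end{equation}
where $A = \Xi \cap \{x_1 > 0\}$ is suitably oriented.

\medskip
\noindent \emph{Step 1: The first term is negligible.} The form $\omega$ vanishes on the complex curves $Z_l$. On the tube over a path, \eqref{eqn:Eta} gives
$$
    \omega = \ii \, d\theta \wedge (\nu_2 \, d\eta_3 - \nu_3 \, d\eta_2) + O(\rho).
$$
There $\log x_1$ depends only on $\theta$, and its mean value is $\pm \log \eps + \pi\ii$. So the path contributes a rational multiple of
$$
    (\pm \log \eps + \pi\ii) \cdot \big[ \nu_2 \eta_3 - \nu_3 \eta_2 \big]_{\gamma(0)}^{\gamma(1)} + o(1).
$$
This is negligible, because $\gamma(0)$ and $\gamma(1)$ are $k$-points.

\medskip
\noindent \emph{Step 2: The second term is a sum of line integrals.} The 1-cycle $\partial A = \pm \Theta_\eps \cap \{x_1 > 0\}$ is carried by a graph whose combinatorial type is independent of $\eps$. It has two kinds of edges:
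\begin{itemize}
    \item the arcs in $Z_l$ over $[\eps, 1/\eps]$, which are all oriented alike and have multiplicity $m_l$;
    \item for each path in $\gamma_\nu$, the $|\nu_1|$ paths $\{\nu_1 \theta \in 2\pi\bZ\}$ on its tube, which are all oriented alike and have the multiplicity of that path.
\end{itemize}
By \eqref{eqn:Eta}, the values of $\log x_2$ and $\log x_3$ at the vertices are logarithmic.

Write $\partial A = \sum_L n_L L$, with $n_L \in \bQ$, as a combination of loops $L$ in this graph based at vertices $p_L$. The holonomy formula for the symbol $\{x_2, x_3\}$ \cite{Deligne91} states that
$$
    \int_A \omega \equiv \sum_L n_L \Big( \int_L \log x_2 \, \dlog x_3 - \log x_3(p_L) \int_L \dlog x_2 \Big) \mod (2\pi\ii)^2 \bQ.
$$
By \eqref{eqn:Cut}, the difference of the two sides is continuous in $\eps$, so it is a constant in $(2\pi\ii)^2 \bQ$. The terms containing $\log x_3(p_L)$ are negligible. So is the effect of changing the branch of $\log x_2$ on an edge. Up to a negligible function, $W_E(a)$ is therefore the sum over the edges $e$, with their multiplicities, of $\int_e \log x_2 \, \dlog x_3$.

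\medskip
\noindent \emph{Step 3: Evaluation on the edges.} The edges in $Z_l$ have a negligible sum by Lemma \ref{lem:Abel}. On an edge $e$ over a path $\gamma$ in $B_\nu$, the function $x_1$ is constant. By \eqref{eqn:Eta}, \eqref{eqn:Determinant} and integration by parts, we have, up to negligible functions,
$$
    \int_e \log x_2 \, \dlog x_3 \ \equiv \ \int_\gamma \eta_2 \, d\eta_3 \ \equiv \ \pm \frac{1}{\nu_1} \int_\gamma \log Y \, \dlog X.
$$
There are $|\nu_1|$ such edges, so $\gamma_\nu$ contributes $\pm \int_{\gamma_\nu} \log Y \, \dlog X$. If the face of $\nu$ is an edge of $\Delta$, we may assume that $Y$ is locally constant on $B_\nu$, and this integral lies in $\sL_k$. If the face is a facet $F$, the integral is $\cW_F(\gamma_F)$ with $\gamma_F = \gamma_\nu$.

Hence the constant $W_E(a) - \sum_F \pm \cW_F(\gamma_F)$ is negligible, which means that it lies in $\sD_k$.
\end{proof}

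\subsection{Families of vacua}
For $a \in \cM$, let $\cV_a \subset \cM$ be the smallest closed subvariety defined over $\Qbar$ that contains $a$. Then $a$ is a smooth point of $\cV_a$. The elements of $k$ are the values at $a$ of algebraic functions on $\cV_a$ that are defined over $\Qbar$ and holomorphic near $a$.

\begin{corollary}\label{cor:Family}
Fix a branch of $W_E$ on a ball in $\cM$.
\begin{enumerate}
    \item If $a$ is a flux vacuum, then so are all points of $\cV_a$ near $a$.
    \item Every irreducible component of the vacuum locus is a branch of a subvariety $\cV$ defined over $\Qbar$. On a nonempty open subset of it, \eqref{eqn:IntroMain} holds with constant $r_n$, with continuously varying chains $\gamma_F$, and with endpoints and arguments $z_n$ that are algebraic over $\Qbar(\cV)$. This identity continues along all paths in $\cV$ that avoid a proper subvariety.
\end{enumerate}
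\end{corollary}

\begin{proof}
The divisor $Z$ is defined over a finite extension of $\Qbar(\cV_a)$, so it extends to a flat family over a neighborhood of $a$ in $\cV_a$. There $\partial \Xi_E$ remains algebraic, and (1) follows from \eqref{eqn:Gradient}.

For (2), let $\cV$ be the $\Qbar$-Zariski closure of the component. A very general point $a$ of the component has $\cV_a = \cV$ and lies on no other component. By (1), the component agrees with $\cV$ near $a$. At each such point, Theorem \ref{thm:Main} gives an identity \eqref{eqn:IntroMain} whose right-hand side extends to a holomorphic germ on $\cV$ of the stated kind. These germs come from countably many functions defined on the members of a countable basis of balls. By Baire's theorem, one of them equals $W_E$ on an open set.
\end{proof}

\begin{corollary}\label{cor:Dilog}
If no facet of $\Delta$ has an interior lattice point, then $W_E(a) \in \sD_k$ at every flux vacuum.
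\end{corollary}

\begin{proof}
Each $C_F$ is rational, so $Y \otimes X$ has an expression of the form \eqref{eqn:Tensor} in a field $k(s)$. We choose $s$ so that $\infty$ is a puncture. The relations used to obtain \eqref{eqn:Tensor} then show that $\log Y \, \dlog X$ has a primitive which is a rational combination of dilogarithms of units on $C_F$ and of products of two logarithms of units. Hence $\cW_F(\gamma_F) \in \sD_k$.
\end{proof}

\subsection{Examples}\label{sect:Examples}
In the following examples $\Delta$ has no interior lattice point, so every $a \in \cM$ is a flux vacuum for every $E$. We take $a$ general.

\subsubsection{Polytopes of width one}
Let $\Delta$ be the convex hull of $P_0 \times \{0\}$ and $P_1 \times \{1\}$, so that $f_a = f_0(X, Y) + w f_1(X, Y)$. Put $C_i = \{f_i = 0\}$. Then $S$ is open in the blow-up of $(\bC^*)^2$ at $C_0 \cap C_1$, and this blow-up is open in $\Sbar$ if the fan contains the two vertical rays. The class of the compact 2-torus vanishes in $\Sbar$ for weight reasons. So we may take $Z$ to be a combination of the exceptional curves, and the branes sit at the points of $C_0 \cap C_1$.

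In \cite{LY22}, $P_1$ is a primitive segment, and $C_1$ is a level set of the framed open modulus. We recover the differences of disk functions of $\cX_{P_0}$ that appear in \cite{Yu25}. If $P_0$ and $P_1$ are both polygons, then $W_E$ couples the disk potentials of two different 3-orbifolds at the intersection points of their mirror curves.

\subsubsection{The cubic surface}
Let $\Delta$ be three times the standard simplex, so that $\cX$ is $[\bC^4/\bZ_3^3]$ or one of its crepant partial resolutions. This polytope has lattice width 3. The mirror is a cubic surface minus four plane cubics, and the $\cX_F$ are $[\bC^3/\bZ_3^2]$ or its crepant partial resolutions. The 27 lines span the second homology of the cubic surface. Hence the branes sit at the points where the lines meet the four mirror elliptic curves.

\subsubsection{Small resolutions}
Suppose that the only lattice points of $\Delta$ are its vertices, as for a toric flopping contraction to a point. By Corollaries \ref{cor:Family} and \ref{cor:Dilog}, every $W_E$ is a finite rational combination of dilogarithms of algebraic functions.

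\section{The converse}\label{sect:Converse}

\subsection{The statement}

\begin{definition}\label{def:OpenType}
A holomorphic germ on $\cM$ is of \emph{open type} if it is a $\bC$-linear combination of germs
$$
    a \longmapsto \int_{\gamma(a)} \log g \, \dlog h.
$$
Here $\cN \to \cM$ is \'etale, $\cC \to \cN$ is a smooth quasi-projective family of curves, $g$ and $h$ are invertible regular functions on $\cC$, and $\gamma(a)$ is a continuous family of paths between two algebraic sections.
\end{definition}

Constants, dilogarithms of algebraic functions, and products of two logarithms of algebraic functions are of open type at general points.

\begin{theorem}\label{thm:Converse}
The superpotential $W_E$ is of open type at some point of $\cM$ if and only if $\partial W_E / \partial a_j \equiv 0$ for all interior $b_j$. This holds for all $E$ if and only if $\Delta$ has no interior lattice point.
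\end{theorem}

The obstruction is a growth rate. Functions of open type grow at most like the square of a logarithm. A superpotential that depends on a normalizable modulus has a branch that grows like the cube.

\subsection{Growth and monodromy}

\begin{lemma}\label{lem:Growth}
For a germ $\varphi$ of open type, there is a dense Zariski open set $\cM' \subset \cM$ along whose paths $\varphi$ continues analytically. On any real affine ray $\{a(t) : t \ge t_0\}$ in $\cM'$, every continuation is $O(\log^2 t)$.
\end{lemma}

\begin{proof}
Choose $\cM'$ so that over it the maps $\cN \to \cM$ are finite and the families of curves with their sections are topologically locally trivial. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR98}, for large $t$ we may take the paths $\gamma(a(t))$ to form a semialgebraic family. On these paths, $|g|^{\pm 1}$ and $|h|^{\pm 1}$ are bounded by a power of $t$.

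Moreover, each path splits into a bounded number of arcs on which $g$ and $h$ stay in one closed quadrant and have monotone modulus and argument. Their arguments at the initial point stay bounded as $t \to \infty$, since the values there are algebraic in $t$. So $\log g = O(\log t)$ on the path, and the total variation of $\log h$ is $O(\log t)$.
\end{proof}

\begin{lemma}\label{lem:Monodromy}
Suppose that $b_j = 0$ is interior to $\Delta$ and that the $b_i$ generate $N$. If $\int_\Xi \Omega$ depends on $a_j$, then the orbit of $\Xi$ under $\pi_1(\cM)$ spans $H_3(\bT, S_a)$.
\end{lemma}

\begin{proof}
Write $f_a = g - t$ with $t = -a_j$, and take the other coefficients general. The surfaces $\Sbar_t$ have the same boundary and are transverse to the toric strata. So $g : \bT \to \bC$ is locally trivial at infinity over all of $\bC$. It has a finite and positive number of critical points \cite{Kouchnirenko76}.

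The variety $\nabla$ of all $a$ for which $S_a$ is singular is therefore a hypersurface. It is irreducible, and by biduality its general point gives a surface with exactly one node \cite[Chapter 1]{GKZ94}. The projection of $\nabla$ that forgets $a_j$ is generically finite, so our pencil meets $\nabla$ transversally at general points. Thus $g$ is a Morse function with distinct critical values, and a distinguished set of Lefschetz thimbles $\vartheta_m$ is a basis of $H_3(\bT, S_t)$. Since $\nabla$ is irreducible, the thimbles are conjugate up to sign under $\pi_1(\cM)$.

The $m$-th Picard-Lefschetz transformation sends $\Xi$ to $\Xi \pm (\partial \Xi \cdot \partial \vartheta_m) \vartheta_m$. If one of these intersection numbers is nonzero, the span of the orbit contains a thimble, and hence all of them.

Otherwise $\partial \Xi$ is invariant in the pencil. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne71}, its dual class in $H^2(\Sbar_t)$ is restricted from a smooth compactification of the total space. This compactification is birational to $\bT$, so it has $h^{2,0} = 0$. The class then has type $(1,1)$, and $\int_{\partial \Xi} \omega_j = 0$ for general $a$. This contradicts the hypothesis.
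\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:Converse}]
If the derivatives vanish identically, then $W_E$ is of open type by Corollary \ref{cor:Family}.

Conversely, suppose that $W_E$ is of open type and depends on $a_j$, where $b_j$ is interior. Translate $\Delta$ so that $b_j = 0$. We may replace $N$ by the sublattice generated by the $b_i$, since pushing $\Xi_E$ forward along the isogeny of tori only multiplies its period by a nonzero constant.

Let $\cM'$ be as in Lemma \ref{lem:Growth}. Choose positive real $a_i$, $i \neq j$, such that the ray $a_j = -t$, $t \gg 0$, lies in $\cM'$. Since $0$ is interior to $\Delta$,
$$
    \Xi_+(t) = \Big\{ x \in \bR_{>0}^3 : \sum_{i \neq j} a_i x^{b_i} \le t \Big\}
$$
is a compact relative cycle. In logarithmic coordinates it contains a ball of radius $\kappa \log t$ for some $\kappa > 0$. Hence $\int_{\Xi_+(t)} \Omega$ is at least a positive multiple of $\log^3 t$.

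The map $\pi_1(\cM') \to \pi_1(\cM)$ is surjective. So by Lemma \ref{lem:Monodromy}, this period is a linear combination of continuations of $W_E$ along paths in $\cM'$. This contradicts Lemma \ref{lem:Growth}.

Finally, the components of the mirror map lie in the span of the $W_E$. If $\Delta$ has an interior point $b_j$, then the mirror map depends on $a_j$, and so does some $W_E$.
\end{proof}

\section{Vacua with compact divisors and local Fano 3-folds}\label{sect:Fano}

\subsection{Existence of vacua}

\begin{proposition}\label{prop:Existence}
Let $\cX$ be smooth, with compact toric divisors $D_1, \dots, D_g$.
\begin{enumerate}
    \item Let $E$ be supported in dimension 2, with $\ch_2(E) = \gamma$. Suppose that the curve classes $\gamma \cdot D_j$ are linearly independent and are orthogonal to a K\"ahler class $\omega$. Then for all large $s$, the vacuum locus of $E$ has a smooth point of codimension $g$ within bounded distance of $\tau = -s\omega$.
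    \item Suppose that $g = 1$. Then the vacua of those branches of superpotentials that depend on the normalizable modulus are dense in $\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\tau = -s\omega + \tau'$. By Lemma \ref{lem:Normalizable} and \eqref{eqn:Primary}, the vacuum equations are
$$
    \int_{\cX} \gamma D_j \tau' + 2\pi\ii \int_{\cX} \ch_3(E) D_j + O(e^{-\kappa s}) = 0, \qquad j = 1, \dots, g,
$$
for some $\kappa > 0$, uniformly for bounded $\tau'$. The linear part has rank $g$, and the implicit function theorem applies.

(2) Let $D = D_1$, let $a_0$ be its modulus, and let $H$ be ample. Put $E_m = \cO_D \otimes (1 - \cO(-H))^m$ for $m = 0, 1, 2$. Along $\tau = -sH$, the derivative of $W_{E_m}$ in the direction $D$ is asymptotic to a nonzero multiple of $s^{2-m} \int_D K_D H^2$. This integral is nonzero, because $D$ is toric. So the three functions $\partial W_{E_m} / \partial a_0$ are linearly independent.

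Continue them to a given $a \in \cM$. Some nonzero real combination of them vanishes at $a$. Approximate it by rational combinations. By Hurwitz's theorem, these have zeros arbitrarily close to $a$.
\end{proof}

\subsection{Algebraicity}
Let $V$ be a smooth toric Fano 3-fold with canonical class $K$, and $\cX$ the total space of $K$. The lattice points of $\Delta$ are its vertices $b_i$, $i \ge 1$, and the origin $b_0$, which corresponds to $V$. The facets are unimodular triangles. The mirror map has the form
\begin{equation}\label{eqn:FanoMirrorMap}
    \tau = \sum_{i \ge 1} u_i \log a_i + (\log a_0 + A_0(a)) K.
\end{equation}
Put $Q^\beta = e^{\tau \cdot \beta}$ and $q^\beta = \prod_{i \ge 0} a_i^{u_i \cdot \beta}$, so that $Q^\beta = q^\beta$ when $K \cdot \beta = 0$.

For $\gamma \in H^2(V;\bZ) \cong H^4_c(\cX;\bZ)$, the numbers $n_\beta$ are defined by
$$
    \Phi(\tau) = \frac{1}{2} \int_V \gamma \tau^2 + \sum_{\beta \neq 0} \langle \gamma \rangle^{\cX}_{0,1,\beta} Q^\beta = \frac{1}{2} \int_V \gamma \tau^2 + \sum_{\beta \neq 0} n_\beta \Li_2(Q^\beta).
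$$
The products \eqref{eqn:Product} are $y_H = \exp(\partial_H \Phi)$.

\begin{theorem}\label{thm:Fano}
Suppose that $y_K$ is a root of unity at a point of $\cU$. Let $k$ be the algebraic closure of the field generated by the values $q^\beta$ at this point.
\begin{enumerate}
    \item For any effective class $\beta_0 \neq 0$, we have $\displaystyle \Phi - \frac{\tau \cdot \beta_0}{K \cdot \beta_0} \, \partial_K \Phi \in \sD_k$.
    \item We have $y_H \in k$ for all $H \in \Pic V$.
    \item If $y_K$ is not locally constant on the line $\tau + \bC K$, then $k$ is algebraic over $k_0 = \bQ(Q^\beta : K \cdot \beta = 0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescaling $f_a$ and $x$ does not change $q$ or $\tau$. The $q^\beta$ with $K \cdot \beta = 0$ determine $(a_i)_{i \ge 1}$ up to such rescalings. So we may assume that the $a_i$, $i \ge 1$, are algebraic over $k_0$. Then $k$ is the algebraic closure of $\bQ(a)$, and also of $k_0(a_0)$.

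By hypothesis, $\partial_K \Phi \in 2\pi\ii\bQ$ at our point. Take a flux supported in dimension 2 with class $\gamma$, and add a rational combination of structure sheaves of compact toric curves. By \eqref{eqn:Primary}, we can arrange that
$$
    W_E \equiv \Phi - 2\pi\ii \, r \, \tau \cdot \beta_0 \mod (2\pi\ii)^2 \bQ,
$$
with $r \in \bQ$ chosen so that $\partial_K W_E = 0$ at our point. The point is then a flux vacuum, and Corollary \ref{cor:Dilog} gives (1).

For (2), let $i \ge 1$. By \eqref{eqn:FanoMirrorMap}, the vacuum equation, \eqref{eqn:Gradient} and Lemma \ref{lem:Model},
$$
    \partial_{u_i} W_E = a_i \frac{\partial W_E}{\partial a_i} = \frac{1}{2\pi\ii} \int_{\Theta_\eps} a_i \omega_i.
$$
The form $\omega_i$ vanishes on $Z_\eps$ and has at most logarithmic poles along $B$. Letting $\eps \to 0$, we get
$$
    \partial_{u_i} W_E = \sum_\nu \pm \int_{\gamma_\nu} \Res_{B_\nu} (a_i \omega_i).
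$$
The residue is zero unless $b_i$ lies on the face of $\nu$. In monomial coordinates rescaled by $k^*$, the curve $B_\nu$ is $\{1 + X + Y = 0\}$ or $\{1 + Y = 0\}$. Up to sign, the residue is then $\dlog X$, $\dlog Y$ or $\dlog(X/Y)$. Since $\gamma_\nu$ is a $k$-chain, $\partial_{u_i} W_E$ is a rational combination of logarithms of elements of $k^*$. The same then holds for $\partial_{u_i} \Phi$. The $u_i$ generate $\Pic V$, which proves (2).

For (3), suppose that $a_0$ is transcendental over $k_0$. Then $\cV_a$ contains a neighborhood of $a$ in the line on which only $a_0$ varies. By Corollary \ref{cor:Family}(1), $\partial_K W_E$ vanishes on this line near $a$. The mirror map sends the line to $\tau + \bC K$ and is nonconstant on it. So $y_K$ is locally constant there, contrary to the hypothesis.
\end{proof}

For $V = \bP^3$ and $\gamma \neq 0$, we have $k_0 = \bQ$. So these vacua have algebraic B-model modulus $q$, and the critical values of the Gromov-Witten superpotential are rational combinations of dilogarithms of algebraic numbers. We end with a case in which Theorem \ref{thm:Fano}(2) can be checked directly.

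\begin{example}
Let $V = (\bP^1)^3$, with hyperplane classes $H_1, H_2, H_3$, and let $\gamma = H_1 - H_2$. The function $\Phi$ changes sign when the first two factors are exchanged. Hence $y_K = 1$ and $y_{H_1} y_{H_2} = 1$ on the locus $\tau_1 = \tau_2$. Put $l_i = \log q_i$ and $h_n = 1 + \frac{1}{2} + \dots + \frac{1}{n}$. Theorem \ref{thm:Mirror} gives
$$
    \Phi = (l_2 - l_1) l_3 + 2 \sum_{d \neq 0} \frac{(2d_1 + 2d_2 + 2d_3 - 1)!}{(d_1! \, d_2! \, d_3!)^2} \, (l_2 - l_1 + 2h_{d_1} - 2h_{d_2}) \, q^d.
$$
Apply $\partial/\partial l_1 - \partial/\partial l_2$ and set $l_1 = l_2$. The terms with $d_1 + d_2 = n > 0$ cancel, by the identity $\sum_j \binom{n}{j}^2 (1 + 2(n - 2j) h_j) = 0$ of \cite{PS03}. We are left with
$$
    \log y_{H_2} = \log q_3 + 2 \sum_{d \ge 1} \frac{(2d-1)!}{(d!)^2} q_3^d, \qquad \text{that is,} \qquad \frac{y_{H_2}}{(1 + y_{H_2})^2} = q_3.
$$
\end{example}

\end{document}
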